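\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bA}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
{\Large\bfseries Transverse Stability and Instability of Weak Planar Shock Waves\\[4pt]
for the Navier--Stokes Equations with Non-Convex Pressure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
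\end{center}

\begin{abstract}
We ask whether weak planar viscous shocks remain stable in several space dimensions when genuine nonlinearity fails. For the barotropic compressible Navier--Stokes equations in $\R^d$, $d\ge2$, we show that they do for generic pressure laws, but not for all. Near a simple inflection point of the pressure, every sufficiently weak Lax profile satisfies the uniform Evans condition and is nonlinearly stable. This includes expansion shocks and shocks arbitrarily close to sonic. On the other hand, there is a smooth pressure law with arbitrarily weak compressive Lax profiles that are spectrally stable in one dimension and uniformly stable as inviscid shocks, yet have growing transverse modes. Both results rest on a reduction to a third-order model equation that is uniform up to the sonic limit. Stability of the model follows from a weighted negative-order energy with a cross term. The instability comes from a profile made of five consecutive layers.
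\end{abstract}

\section{Introduction}

Consider the barotropic compressible Navier--Stokes equations
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\rho_t+\diver(\rho\bu)=0,\\
&(\rho\bu)_t+\diver(\rho\bu\otimes\bu)+\nabla p(v)=\mu\Delta\bu+(\nu-\mu)\nabla\diver\bu,
\end{aligned}\right.\qquad x\in\R^d,\quad d\ge2.
\end{equation}
Here $v=1/\rho$ is the specific volume and $\mu,\nu>0$ are constants. The pressure is smooth and satisfies $p'(v)<0$ in the range considered. The acoustic fields are genuinely nonlinear where $p''\neq0$. We do not assume this. It fails in dense vapors of Bethe--Zel'dovich--Thompson type, which admit expansion shocks and sonic shocks of small amplitude \cite{ck}.

In one dimension, the stability of weak genuinely nonlinear shocks goes back to Matsumura--Nishihara \cite{mn85} and Goodman \cite{go}; see \cite{hz,fs1,pz} for the spectral theory. Non-convex problems were treated with profile-dependent weights by Matsumura--Nishihara \cite{mn94}, Kawashima--Matsumura \cite{km} and Fries \cite{fr}; see also He--Huang \cite{hh}. Freist\"uhler--Szmolyan--W\"achtler \cite{fsw} studied the spectrum of weak shocks near a simple inflection point, for one-dimensional systems with identity viscosity.

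In several dimensions, nonlinear stability has been reduced to a spectral condition on the Evans function \cite{zs,z,ng}. Freist\"uhler--Szmolyan \cite{fs2} verified this condition for weak extreme shocks with Laplacian viscosity. For physical viscosity, Wang--Wang \cite{ww} proved stability of weak shocks on $\R\times\mathbb T^2$. Huang--Xu \cite{hx} treated the full Navier--Stokes--Fourier system in $\R^3$, and Li--Li--Li--Yang \cite{llly} treated the barotropic system in $\R^3$ under $H^2$ perturbations. All of these results on weak shocks assume genuine nonlinearity. Weak Lax shocks are often described as always stable \cite{z,gmwz}. To our knowledge, it has remained open whether this is true in several dimensions without that assumption, and this is the question studied here.

After a Galilean transformation and a reflection, a planar shock profile is a steady solution $\rho=1/v(x_1)$, $\bu=Jv(x_1)e_1$, with mass flux $J>0$ and
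\begin{equation}\label{prof}
\nu Jv'=J^2v+p(v)-B,\qquad v(\pm\infty)=v_\pm .
\end{equation}
We call it a \emph{Lax profile} if $-p'(v_-)<J^2<-p'(v_+)$. Both $v_->v_+$ (compression) and $v_-<v_+$ (expansion) are allowed.

Let $\re\lambda\ge0$, $\eta\ge0$ and $(\lambda,\eta)\neq0$. We call $(\lambda,\eta)$ an \emph{eigenvalue} if the linearized equations have a nonzero solution $e^{\lambda t+i\eta x_2}V(x_1)$ with $V$ decaying exponentially. By rotational symmetry, these points describe all zeros of the Evans function at nonzero frequencies with $\re\lambda\ge0$. The \emph{uniform Evans condition} requires that there be no eigenvalue, and that the Evans function vanish to exactly first order at the origin in every direction with $\re\lambda\ge0$ \cite[Definition 1.3]{ng}.

Our main results are the following.

\begin{theorem}\label{thm1}
Suppose that $p''(v_*)\ne0$, or that $p''$ has at $v_*$ a simple zero or a zero of finite even order. There is $\delta_0>0$ such that every Lax profile $\bar U$ with $|v_\pm-v_*|\le\delta_0$ satisfies the uniform Evans condition.

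Consequently, let $U=(\rho,\rho\bu)$ and $\mathsf s\ge[(d-1)/2]+4$. If $\|U_0-\bar U\|_{L^1\cap H^{\mathsf s}}=\varepsilon_0$ is sufficiently small, then \eqref{ns} has a global solution with initial value $U_0$, and for $2\le q\le\infty$,
\begin{equation}\label{decay}
\|U(t)-\bar U\|_{L^q}\le C\varepsilon_0(1+t)^{-\frac{d-1}2(1-\frac1q)},\qquad
\|U(t)-\bar U\|_{H^{\mathsf s}}\le C\varepsilon_0(1+t)^{-\frac{d-1}4}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
There are a $C^\infty$ pressure law with $p'<0$ and end states $v_+^n<v_-^n$, both tending to $1$, with the following property. For all $\mu,\nu>0$ and all sufficiently large $n$, the states $v_\pm^n$ are connected by a Lax profile such that:
\begin{itemize}
\item[(i)] the inviscid shock satisfies the uniform Lopatinskii condition;
\item[(ii)] there is no eigenvalue with $\eta=0$;
\item[(iii)] there is an eigenvalue with $\eta>0$ and $\re\lambda>0$.
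\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm1} applies at every state of a generic pressure law. It also applies at every state with $p'<0$ of a van der Waals law $p=K(v-b)^{-\gamma}-Av^{-2}$, where $K,A,b>0$ and $\gamma\ge1$. Indeed, the zeros of $p''$ form a level set of $4\log v-(\gamma+2)\log(v-b)$. The critical points of this function are nondegenerate, so the zeros are at most double.

The threshold $\delta_0$ does not depend on how close the shock is to sonic, but the constants in \eqref{decay} may depend on the profile. In Theorem \ref{thm2}, $p''$ vanishes to infinite order at $1$. We do not decide the case of zeros of odd order at least three.
\end{remark}

\noindent\textbf{Difficulties:}
\begin{itemize}
\item \textbf{Loss of monotonicity.} Near an inflection point the characteristic speed need not decrease along the profile. The energy method then needs a non-convex weight, and the transverse term has the wrong sign wherever that weight increases.
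\item \textbf{Nearly sonic tails.} The decay rate of the profile at one end can be arbitrarily small compared with the inverse width of its core. The eigenvalue problem therefore has no single length scale.
\end{itemize}

\noindent\textbf{Strategies:}
\begin{itemize}
\item \textbf{A uniform reduction.} As in \cite{fs1,fs2,pz}, we rescale to a limiting eigenvalue problem. Here it is a linearized Khokhlov--Zabolotskaya--Kuznetsov equation \cite{ku}. We follow the eigenfunction through the upstream tail, the core and the downstream tail, each on its own scale.
\item \textbf{A negative-order energy with a cross term.} We combine the weight of \cite{mn94} with the use of a monotone weight to control transverse terms in a negative-order energy, as in \cite{hx}. When the weight is not monotone, a change of variables maps every cubic profile to one explicit tail. There a cross term turns the energy identity into a sum of squares.
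\item \textbf{A layered profile.} For a suitable chain of thin layers, the Evans function of the model is close to an explicit quartic with unstable roots.
\end{itemize}

\noindent\textbf{Notations:} We write $x$ for $x_1$, and set $\mathbf e=(1,0)$ and $\one=(1,1)$. Most arguments concern sequences of profiles. We omit the index $n$ and pass to subsequences without comment. Constants are independent of $n$, the symbol $o(1)$ refers to $n\to\infty$, and $A\asymp B$ means $A/C\le B\le CA$.

Section \ref{s2} sets up the eigenvalue problem, and Section \ref{s3} contains the energy estimates for the model. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

We measure length, volume, velocity and pressure in the units $\nu/J$, $v_*$, $Jv_*$ and $J^2v_*$. Then $J=\nu=v_*=1$, and we write $\mu$ for $\mu/\nu$. Put $v=v_++(v_--v_+)z$ and normalize $z(0)=1/2$. Equation \eqref{prof} becomes
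\begin{equation}\label{G}
z'=-G(z),\qquad G(z)=z(1-z)\ell(z),\qquad \ell(z)=(v_--v_+)\,p[v_+,v_-,v],
\end{equation}
where the bracket is the second divided difference. For a Lax profile, $\ell>0$ on $[0,1]$. Define
\[
g=G(z(x)),\qquad k=-p'(v),\qquad a=1-k=-G'(z)=g'/g,
\]
\[
c_+=\ell(0),\qquad c_-=\ell(1),\qquad \kappa=c_++c_- .
\]
Thus $a(\pm\infty)=\mp c_\pm$ and $\int_\R g\,dx=1$.

A sequence of Lax profiles with $v_\pm\to1$ is called \emph{regular} if $\ell/\kappa\to\hat\ell$ in $C^1[0,1]$, where $\hat\ell$ is smooth and is either positive on $[0,1]$ or equal to $z$ or $1-z$. We then put $\hat G=z(1-z)\hat\ell$. Along a regular sequence, $\kappa\to0$, $|a|\le C\kappa$, and
\begin{equation}\label{tails}
\begin{aligned}
&\ell\asymp c_++\kappa z, && |a+c_+|\le C\kappa z\le C/x && (x>0),\\
&\ell\asymp c_-+\kappa(1-z), && |a-c_-|\le C\kappa(1-z)\le C/|x| && (x<0).
\end{aligned}
\end{equation}
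The last bound in each line follows by integrating \eqref{G}.

\begin{lemma}\label{shape}
Under the hypothesis of Theorem \ref{thm1}, every sequence of Lax profiles with $v_\pm\to1$ has a regular subsequence for which $\hat\ell$ is affine or $\hat G$ is concave.
\end{lemma}

\begin{proof}
If the zero is simple, then uniformly in $z$,
\[
\ell'(z)=(v_--v_+)^2\,p[v_+,v_-,v,v]=(v_--v_+)^2\bigl(p'''(1)/6+o(1)\bigr).
\]
Since $\kappa\ge|c_--c_+|$, the function $\ell'/\kappa$ converges to a constant. So $\hat\ell$ is affine and nonnegative, with $\hat\ell(0)+\hat\ell(1)=1$.

Suppose the order $l\ge0$ of the zero is even. Let $R=|v_+-1|+|v_--1|$ and $(v_\pm-1)/R\to\alpha_\pm$. By the Hermite--Genocchi formula, $R^{-l}p[v_+,v_-,v]$ converges in $C^1$ to a nonzero multiple of
\[
\int_{\{t_i\ge0,\ t_0+t_1+t_2=1\}}\bigl(t_0\alpha_++t_1\alpha_-+t_2(\alpha_++z(\alpha_--\alpha_+))\bigr)^l\,dt>0 .
\]
Hence $\hat\ell>0$. Moreover, $G''=-(v_--v_+)p''(v)$ has one sign, so $G$ and $\hat G$ are concave.
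\end{proof}

We next write down the eigenvalue problem. A velocity component $\omega$ in a direction $x_i$, $i\ge3$, satisfies $\lambda\rho\omega+\omega'=\mu(\omega''-\eta^2\omega)$. It vanishes, as one sees by testing with $\bar\omega$. Denote the perturbations of $\rho,u_1,u_2$ by $\varrho,w,i\eta\phi$, and put $j=\rho w+v\varrho$ and $\pi=k(vj-w)$. Then
\begin{equation}\label{lin}
\begin{aligned}
&\lambda\varrho+j'=\eta^2\rho\phi,\\
&\lambda j+(vj+w+\pi)'-\eta^2\phi=w''-\mu\eta^2w-(1-\mu)\eta^2\phi',\\
&\lambda\rho\phi+\phi'+\pi=\mu\phi''-\eta^2\phi+(1-\mu)w'.
\end{aligned}
\end{equation}
If $\eta=0$, we define $\phi$ as the decaying solution of the last equation. This is possible because $\lambda\rho+\partial_x-\mu\partial_x^2$ is injective and Fredholm of index zero. With $f=vj+w+\pi-w'$ and $\psi=w-\phi'$, we obtain
\begin{equation}\label{ode}
\left\{\begin{aligned}
\phi'&=w-\psi,\\
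w'&=aw+(1+k)vj-f,\\
j'&=\lambda\rho^2w+\eta^2\rho\phi-\lambda\rho j,\\
f'&=\eta^2\phi-\lambda j-\eta^2w+(1-\mu)\eta^2\psi,\\
\mu\psi'&=\psi+vj-f-(\lambda\rho+\eta^2)\phi .
\end{aligned}\right.
\end{equation}
We abbreviate this as $\bY'=\bA(x)\bY$, and we put
\[
F=(j,f),\qquad r=|\lambda|^{1/2}+\eta^{2/3}.
\]

Let $D=\sigma+\lambda\rho$. The eigenvalues $\sigma$ of $\bA_\pm=\bA(\pm\infty)$ are the two roots of the shear equation $\mu(\sigma^2-\eta^2)=D$ and the three roots of the acoustic polynomial
\begin{equation}\label{Pi}
\begin{aligned}
\Pi(\sigma)&=(k+D)(\sigma^2-\eta^2)-D^2\\
&=\sigma^3+(\lambda\rho-a)\sigma^2-(2\lambda\rho+\eta^2)\sigma-(k+\lambda\rho)\eta^2-\lambda^2\rho^2 .
\end{aligned}
\end{equation}
One shear root has real part at least $1/\mu$, and the other has negative real part. An imaginary root $\sigma=i\xi$ of $\Pi$ would give $D^2+K^2D+kK^2=0$, with $K^2=\xi^2+\eta^2$ and $\re D\ge0$. This forces $D=K=0$, which is excluded. Letting $\lambda\to+\infty$ with $\eta=0$, we conclude that \emph{$\Pi$ has exactly one root with positive real part, and two with negative real part.}

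\begin{lemma}\label{lop}
Every Lax profile with $v_\pm$ close to $1$ is a transversal connection, and its shock satisfies the uniform Lopatinskii condition.
\end{lemma}

\begin{proof}
The standing wave equations are \eqref{prof} and $\mu\bu_\perp'=\bu_\perp$. The upstream state is a source, so the connection is transversal.

Evaluate $\rho,v,k$ at $+\infty$ and put $c=c_+=k-1$. The inviscid equations behind the shock are
\[
cw=(1+k)vj-f,\qquad f'=\eta^2\phi-\lambda j,\qquad \phi'=-\lambda\rho\phi-k(vj-w),
\]
together with the third line of \eqref{ode}. Their only growing mode has the exponent
\[
\sigma=c^{-1}\bigl(\lambda\rho+\sqrt k\sqrt{\lambda^2\rho^2+c\eta^2}\,\bigr),\qquad\text{so that}\qquad c\sigma^2=\lambda\rho(2\sigma+\lambda\rho)+k\eta^2 .
\]
In the variables $(j,f,\phi)$, its left eigenvector is $(v(2\sigma+\lambda\rho),-\sigma,\eta^2)$.

The linearized jump conditions make $(j,f,\phi)$ a multiple of $(\lambda[\rho],0,[p])$, where $[\cdot]$ is the jump and $[\rho]=\rho_+\rho_-[p]$. With $\vartheta=\rho_-/\rho_+$, the Lopatinskii determinant is therefore a nonzero multiple of
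\[
\vartheta\lambda\rho(2\sigma+\lambda\rho)+\eta^2=\vartheta c\sigma^2+(1-\vartheta k)\eta^2 .
\]
The two summands of $c\sigma$ make an angle of at most $\pi/2$. Hence
\[
|c\sigma|^2\ge|\lambda\rho|^2+|\lambda^2\rho^2+c\eta^2|\ge\max\{|\lambda\rho|^2,c\eta^2\}.
\]
Since $\vartheta>|1-\vartheta k|$ for a weak shock, the determinant has no zero.
\end{proof}

\begin{lemma}\label{high}
Along a regular sequence, any sequence of eigenvalues satisfies $r\to0$.
\end{lemma}

\begin{proof}
Suppose $r\ge r_0>0$. Use the coordinate $dy=\rho\,dx$, and put $\chi=v^2\varrho$, $\mathbf w=(w,i\eta\phi)$ and $\nabla=(\partial_y,i\eta)$. Since $v$ and $k$ tend to $1$ in $C^2$, the system \eqref{lin} takes the form
\[
(\lambda+\partial_y)\chi+\diver\mathbf w=R_1,\qquad
(\lambda+\partial_y)\mathbf w+\nabla\chi-\mu\Delta\mathbf w-(1-\mu)\nabla\diver\mathbf w=R_2 .
\]
The remainders do not contain $\lambda$, and
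\[
\|R_1\|_1+\|R_2\|_0\le o(1)\bigl(\|\chi\|_1+\|\mathbf w\|_2\bigr).
\]
Here $\|\cdot\|_i$ is the $L^2$ norm with Fourier weight $(1+K^2)^{i/2}$, and $K^2=\xi^2+\eta^2$.

Put $D=\lambda+i\xi$. Then $\re D\ge0$ and $|D|+K\ge\max\{|\lambda|,\eta\}$ is bounded below. On this set,
\[
|D+\mu K^2|\ge C^{-1}(1+K^2),\qquad |D^2+K^2D+K^2|\ge C^{-1}(1+|D|)(1+|D|+K^2).
\]
For bounded $K$ these bounds follow by compactness. For large $K$, the roots of the quadratic are close to $-1$ and $1-K^2$. Solving the solenoidal and acoustic parts by Cramer's rule gives
\[
\|\chi\|_1+\|\mathbf w\|_2\le C(\|R_1\|_1+\|R_2\|_0).
\]
So the eigenfunction vanishes for large $n$, a contradiction.
\end{proof}

\begin{lemma}\label{slave}
Along a regular sequence, eigenfunctions satisfy $|\psi|\le C(|F|+r^2|\phi|+r^2|w|)$. Hence, uniformly in $x$,
\begin{equation}\label{red}
\left\{\begin{aligned}
\phi'&=w+O(|F|+r^2|\phi|+r^2|w|),\\
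w'&=aw+2j-f+o(1)|F|,\\
F'&=\lambda w\,\mathbf e+\eta^2\phi\,\one+o(1)\bigl(|\lambda w|+\eta^2|\phi|\bigr)+O(r^2|F|+\eta^2|w|).
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
For small $r$ we have $|\lambda|+\eta^2\le r^2$. Put $E=|F|+Kr^2|\phi|+K^2r^2|w|$. Fix $K$ large, and then take $n$ large. By \eqref{ode},
\[
E'\le\frac{E}{8\mu}+o(1)|\psi|,\qquad \mu|\psi|'\ge|\psi|-C_0E .
\]
If $|\psi|>2C_0E$ at some point, this inequality persists to the right, and there $|\psi|'\ge|\psi|/(2\mu)$. This contradicts decay. Inserting the resulting bound on $\psi$ into \eqref{ode} gives \eqref{red}.
\end{proof}

After rescaling, the leading part of \eqref{red} is the model system
\begin{equation}\label{model}
\phi'=u,\qquad u'=au+W,\qquad W'=\lambda u+s\phi,
\end{equation}
where always $\re\lambda\ge0$, $s\ge0$ and $(\lambda,s)\ne0$. For constant real $a$, a nonzero root of its characteristic polynomial $\sigma^3-a\sigma^2-\lambda\sigma-s$ satisfies
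\[
(\re\sigma-a)\re\sigma=(\im\sigma)^2+\re\lambda+s|\sigma|^{-2}\re\sigma .
\]
So there is no nonzero imaginary root. By continuity from real $\lambda$, exactly one root $\sigma(a)$ has positive real part, and the identity gives $\re\sigma(a)>a$. The other roots have negative real part, except for the root $0$ when $s=0$.

Suppose $a(x)$ has a limit at the end in question. A solution of \eqref{model} is \emph{tame at $-\infty$} if it decays exponentially there. It is \emph{tame at $+\infty$} if it is $O(e^{\omega x})$ for some $\omega<\re\sigma(a(+\infty))$. By Perron's theorem \cite[Ch.~X]{ha}, the exponential growth rate of a nonzero solution is the real part of a characteristic root. This gives two facts.
\begin{itemize}
\item[(T$_-$)] A solution tame at $-\infty$ is $O(e^{\gamma x})$ there, for some $\gamma>\max\{a(-\infty),0\}$. It satisfies $W=\lambda\phi+sZ$, where $Z=\int_{-\infty}^x\phi$.
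\item[(T$_+$)] If a solution is tame at $+\infty$ and $W=\lambda\phi+sZ$ with $Z'=\phi$, then $\phi$, $u$ and $sZ$ decay exponentially there. For $s=0$, apply Perron's theorem to $(u,W)$ and use $\phi=W/\lambda$.
\end{itemize}

\begin{lemma}\label{resc}
Consider eigenfunctions along a regular sequence. Let $\Lambda\to0$ and suppose that $(2\lambda/\Lambda^2,\eta^2/\Lambda^3)\to(\hat\lambda,s)\ne0$. Put
\begin{equation}\label{Y}
\xi=\Lambda x,\qquad Y=(\phi,u,W,\hat f)=\Bigl(\phi,\frac w\Lambda,\frac{2j-f}{\Lambda^2},\frac f{\Lambda^2}\Bigr).
\end{equation}
Then $Y_\xi=(A(a/\Lambda)+o(1))Y$ uniformly in $\xi$. Here $A$ is the matrix of \eqref{model}, with parameters $(\hat\lambda,s)$, supplemented by $\hat f_\xi=s\phi$. Moreover:
\begin{itemize}
\item[(a)] If $c_\pm/\Lambda\to\hat c_\pm<\infty$ for one choice of sign, fix $0<\omega<\re\sigma(\mp\hat c_\pm)$. There are $M$ and $C$ such that $|Y(\xi)|\le Ce^{\omega\xi}|Y(\pm M)|$ for $\pm\xi\ge M$.
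\item[(b)] The ratio $\kappa/\Lambda$ does not tend to zero.
\end{itemize}
\end{lemma}

\begin{proof}
The equation for $Y$ follows from \eqref{red}, because $r\le C\Lambda$. The function $e^{-\omega\xi}Y$ is bounded at $+\infty$. Under the hypothesis at $-\infty$ it is bounded there too. Indeed, $\Lambda^{-3}\Pi(\Lambda\,\cdot)$ converges to the characteristic polynomial of \eqref{model}, so $Y$ decays at a rate at least $\re\sigma(\hat c_-)-o(1)$.

The matrix $A(\mp\hat c_\pm)-\omega$ has no imaginary eigenvalue. By \eqref{tails}, $e^{-\omega\xi}Y$ solves a uniformly small perturbation of this constant system on $\pm\xi\ge M$. Roughness of exponential dichotomies \cite{co} gives (a). If $\kappa/\Lambda\to0$, the same argument applies on the whole line and gives $Y=0$. Then $\psi=0$ by Lemma \ref{slave}, a contradiction.
\end{proof}

\section{Energy estimates}\label{s3}

In this section $G=z(1-z)\ell$ is smooth and positive on $(0,1)$, $z'=-G(z)$ and $a=-G'(z)$. We allow $c_+=\ell(0)$ or $c_-=\ell(1)$ to vanish.

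\begin{lemma}\label{star}
Suppose that $s=0$, or that $G(z)/z$ is nonincreasing in $z$. Then \eqref{model} has no nonzero solution that is tame at both ends.
\end{lemma}

\begin{proof}
Put $m=G(z(x))/z(x)$, so that $m'/m=a+m$. By (T$_-$),
\[
\frac d{dx}\,\frac1m\Bigl(\re(\bar\phi u)+\frac m2|\phi|^2-\frac s2|Z|^2\Bigr)
=\frac{|u|^2+\re\lambda\,|\phi|^2}{m}+\frac{s\,m'}{2m^2}|Z|^2 .
\]
The hypothesis gives $sm'\ge0$. Moreover, $m'/m$ tends to $c_-$ at $-\infty$ and to $0$ at $+\infty$. By (T$_\pm$), the differentiated quantity vanishes at both ends. Hence $u=0$, and then $\phi=W=0$.
\end{proof}

For the cubic $G=z(1-z)(c_+(1-z)+c_-z)$, this lemma requires $c_-\le2c_+$ when $s>0$. It therefore misses the shocks that are nearly sonic downstream. The following identity covers them. For $c\ge0$ and $X>0$, let
\[
U(X)=\frac c{e^{cX}-1}\quad(U=1/X\text{ if }c=0),\qquad m=c+U .
\]
Then $U'=m'=-Um$ and $m\ge1/X$.

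\begin{lemma}\label{key}
Let $\epsilon\ge0$, and let $Z$ and $\Phi=Z'$ satisfy
\begin{equation}\label{tail}
\Phi''+(c+2U)\Phi'=\lambda(1+\epsilon U)^2\Phi+s(1+\epsilon U)^3Z\qquad\text{on }(0,\infty).
\end{equation}
Define $\beta\ge0$, $q$, $S_1$ and $Q$ by
\[
\beta(c+2\beta)(c+4\beta)=s,\qquad q=\tfrac12\beta(c+2\beta),\qquad S_1=s\bigl((1+\epsilon U)^3-1\bigr),
\]
\[
Q=\re(\bar\Phi\Phi')+\Bigl(\frac m2+\beta\Bigr)|\Phi|^2+2q\re(\bar Z\Phi)-\Bigl(q(m+2\beta)+\frac{S_1}2\Bigr)|Z|^2 .
\]
Then
\begin{equation}\label{mono}
\Bigl(\frac{e^{-2\beta X}}mQ\Bigr)'\ge\frac{e^{-2\beta X}}m\bigl(|\Phi'+qZ|^2+3q^2|Z|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The logarithmic derivative of the weight is $U-2\beta$. We expand $Q'+(U-2\beta)Q$, using $c+2U=m+U$. Apart from the terms containing $\lambda$ or $S_1$, we obtain $|\Phi'|^2+2q\re(\bar Z\Phi')$ and four terms with the following coefficients:
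\begin{align*}
\re(\bar\Phi\Phi'):\quad&-(m+U)+(m+2\beta)+(U-2\beta)=0,\\
|\Phi|^2:\quad&2q-\tfrac12Um+(U-2\beta)(\tfrac12m+\beta)=2q-\beta(c+2\beta)=0,\\
\re(\bar Z\Phi):\quad&s-2q(m+2\beta)+2q(U-2\beta)=s-2q(c+4\beta)=0,\\
|Z|^2:\quad&qUm-q(U-2\beta)(m+2\beta)=2\beta q(c+2\beta)=4q^2 .
\end{align*}
The remaining terms add up to
\[
\re\lambda\,(1+\epsilon U)^2|\Phi|^2+\tfrac12\bigl(-S_1'-US_1+2\beta S_1\bigr)|Z|^2 .
\]
The polynomial $S_1$ in $U$ has nonnegative coefficients and no constant term. Hence $-S_1'\ge mS_1\ge US_1$, and these terms are nonnegative.
\end{proof}

\begin{proposition}\label{cubic}
\textup{(a)} If $\ell$ is affine or $G$ is concave, then \eqref{model} has no nonzero solution that is tame at both ends.

\textup{(b)} Let $a=-(c+2U(x))$ on $(0,\infty)$. Then \eqref{model} has no solution that is tame at $+\infty$, satisfies $W=\lambda\phi+s\int_0^x\phi$, and has $\phi\to1$ and $u=O(x)$ as $x\to0$.
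\end{proposition}

\begin{proof}
For (b), apply Lemma \ref{key} with $\epsilon=0$, $X=x$ and $Z=\int_0^x\phi$. The nondecreasing function $e^{-2\beta X}Q/m$ tends to $1/2$ at $0$. By (T$_+$), it tends to $0$ at infinity; note that $Z$ does not occur in $Q$ if $s=0$. This is a contradiction.

For (a), Lemma \ref{star} covers concave $G$, and affine $\ell$ with $c_-=0$. So let $\ell=c_+(1-z)+c_-z$ with $c_->0$. Put
\[
\theta=1-z,\qquad X=\int_{-\infty}^x\theta\,dx,\qquad \phi=\theta\Phi,\qquad U=c_-z/\theta,\qquad c=c_+ .
\]
Then $Z_X=\Phi$, $\ell/\theta=c+U$ and $U_X=-U(c+U)$. Since $U\to\infty$ as $X\to0$, this $U$ is the function defined above. From $\theta'=g$ and $\theta''=a\theta'$ we get
\[
\phi''-a\phi'=\theta^3\Bigl(\Phi_{XX}+\Bigl(\frac{3g}{\theta^2}-\frac a\theta\Bigr)\Phi_X\Bigr),\qquad
\frac{3g}{\theta^2}-\frac a\theta=\frac{2\ell}\theta-c=c+2U .
\]
Also $1/\theta=1+U/c_-$. Hence the equation $\phi''-a\phi'=\lambda\phi+sZ$ becomes \eqref{tail} with $\epsilon=1/c_-$.

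As $x\to-\infty$, we have $X\asymp\theta\asymp e^{c_-x}$. By (T$_-$), there is $\alpha>0$ such that
\[
Z=O(X^{1+\alpha}),\qquad \Phi=O(X^\alpha),\qquad \Phi_X=O(X^{\alpha-1}).
\]
Thus $Q/m=O(X^{2\alpha})\to0$. By (T$_+$), the weighted $Q$ also tends to zero at infinity. Now \eqref{mono} gives $qZ=0$ and $\Phi_X=0$, so $\Phi=0$.
\end{proof}

For an upstream tail we need only the following monotonicity.

\begin{lemma}\label{up}
On $x<0$, let $V(x)=U(-x)$ and $a=c+2V$. If a nonzero solution of \eqref{model} is tame at $-\infty$, then $y=u/V'$ is nonzero near $x=0$. Moreover $|\phi|\le V|y|$, and $|Z|=o(V|y|)$ as $x\to0$.
\end{lemma}

\begin{proof}
Put $g=V'=V(c+V)$, so that $g'=ag$ and $y'=W/g$. The function $Q=\re(\bar\phi u)-\frac s2|Z|^2$ satisfies $Q'\ge a\re(\bar\phi u)\ge aQ$. By (T$_-$), $Q/g\to0$ at $-\infty$. Hence $Q\ge0$, and in particular $\re(\bar\phi u)\ge0$. It follows that
\[
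\bigl(\re(\bar yW)\bigr)'=|W|^2/g+\re\lambda\,g|y|^2+s\re(\bar u\phi)/g\ge0 .
\]
Since $\re(\bar yW)\to0$ at $-\infty$, we get $(|y|^2)'=2\re(\bar yW)/g\ge0$. So $|y|$ is nondecreasing, and it is not identically zero. Integrating $\phi'=V'y$ gives $|\phi|\le V|y|$. A second integration gives $|Z|\le C+|y|\log(1/|x|)$ on $(-1,0)$, where $V\le1/|x|$. Since $|x|V\to1$, the last claim follows.
\end{proof}

\section{Spectral and nonlinear stability}\label{s4}

We show that eigenvalues can occur only on the scale of the core.

\begin{proposition}\label{reduce}
Suppose that each profile of a regular sequence has an eigenvalue. Then, for some $(\hat\lambda,s)\neq0$, the model \eqref{model} associated with $\hat G$ has a nonzero solution that is tame at both ends. If all the eigenvalues have $\eta=0$, then $s=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{high}, $r\to0$.

\step{Step 1. Frequencies with $r\ge\kappa/C$.}
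Lemma \ref{resc}(b) with $\Lambda=r$ excludes $r/\kappa\to\infty$. If $r\asymp\kappa$, take $\Lambda=\kappa$ and normalize $|Y(0)|=1$. The coefficient $a/\kappa$ converges to the coefficient associated with $\hat G$. By Gronwall's inequality and Lemma \ref{resc}(a), $Y$ converges locally uniformly to a nonzero solution of the limit system that is $O(e^{\omega\xi})$ at both ends. Its first three components do not all vanish, since otherwise $\hat f$ would be constant and hence zero. This is the assertion.

It remains to exclude $r/\kappa\to0$, which we assume from now on.

\step{Step 2. The upstream region.}
We claim that $w(0)\ne0$ and that, after normalizing $w(0)=g(0)$,
\begin{equation}\label{core}
\phi(0)=\tfrac12+o(1),\qquad F(0)=\tfrac12\lambda\mathbf e+o(r^2).
\end{equation}
On $x\le0$ put
\[
h=\frac g{1-z}=z\ell,\qquad t=\log(1-z),\qquad P=\frac{h\phi}w,\qquad R=\frac{hF}w .
\]
Then $dt=h\,dx$ and $h'/h=a-h$. We first show that there is a constant $M\ge2$ with the following property. For every $K$ and all large $n$, there is $x_0<0$ such that $w(x_0)\neq0$ and
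\begin{equation}\label{start}
|P(x_0)|\le M,\qquad |R(x_0)|\le Mr^2,\qquad h\ge Kr\ \text{ on }[x_0,0],\qquad t(x_0)\to-\infty .
\end{equation}

Suppose first that $c_-/r\to\infty$. Then $h\ge c_-/C$ on $x\le0$, by \eqref{tails}. The eigenvalues of $\bA_-$ with positive real part are a shear root and an acoustic root, and the latter is $c_-(1+o(1))$ by \eqref{Pi}. Their real parts differ. By Levinson's theorem, $\bY$ is asymptotic in direction at $-\infty$ to an eigenvector, whose eigenvalue satisfies $|\sigma|\ge c_-/2$. For this eigenvector, \eqref{red} gives
\[
\sigma\phi=w+O(|F|+r^2|\phi|+r^2|w|),\qquad \sigma F=O(r^2|w|+r^3|\phi|+r^2|F|).
\]
Hence $c_-|\phi|\le C|w|$ and $c_-|F|\le Cr^2|w|$. Since $h(-\infty)=c_-$, any sufficiently negative $x_0$ satisfies \eqref{start}.

Suppose next that $c_-/r\to c<\infty$. Then $\hat\ell=1-z$, and $\ell=c_-+(1+o(1))\kappa(1-z)$. Take $\Lambda=r$. The function $V_n=\kappa(1-z)/r$ satisfies
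\[
\partial_\xi V_n=zV_n\bigl(c_-/r+(1+o(1))V_n\bigr),\qquad V_n(0)\to\infty .
\]
By \eqref{tails}, $z\to1$ for each $\xi<0$. So $V_n$ converges on $\xi<0$ to the function $V$ of Lemma \ref{up}, and
\[
a/r\to c+2V,\qquad h/r\to c+V .
\]
Normalize $|Y(-1)|=1$. As in Step 1, $Y$ converges on $\xi<0$ to a nonzero solution that is tame at $-\infty$, and $\hat f=sZ$ in the limit. Since $|\hat\lambda|\le2$, Lemma \ref{up} shows that, for $\xi$ near $0$,
\[
\lim_n|P|=\frac{|\phi|}{V|y|}\le1,\qquad \lim_n\frac{|R|}{r^2}\le\frac{|\phi|+2s|Z|}{V|y|}\le\frac32 .
\]
Choose such a $\xi_0$ with $V(\xi_0)>4K$, and put $x_0=\xi_0/r$. Since $\ell$ is decreasing in $z$ and $h\ge\ell/2$, we obtain \eqref{start} with $M=2$.

As long as $|P|\le2M$ and $|R|\le2Mr^2$, the system \eqref{red} shows that $w'/w$ is bounded and that
\[
P_t=1-P+O(r/h),\qquad R_t=\lambda\mathbf e-R+o(r^2)+O(r^3/h).
\]
The constants depend on $M$ but not on $K$. For $K$ large, Duhamel's formula shows that these bounds on $P$ and $R$ persist up to $x=0$. On bounded $t$-intervals, $h\asymp\kappa$, so $r/h\to0$ there. Since $t(x_0)\to-\infty$, the same formula gives $P(0)\to1$ and $R(0)=\lambda\mathbf e+o(r^2)$. As $g(0)/h(0)=1/2$, this is \eqref{core}.

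\step{Step 3. Passage through the core.}
Put
\[
\Lambda=r+c_+,\qquad N=|\lambda|+\eta\sqrt\Lambda,\qquad\text{so that}\qquad r^2\le CN,\quad N\le C\Lambda^2,\quad \eta^2\le N\Lambda .
\]
Fix $X\ge1$ and consider $0\le x\le X/\Lambda$. By \eqref{tails}, $g(x)\le Cg(x')$ for $0\le x'\le x$. Let $E(x)=\sup_{[0,x]}(|\phi|+|F|/N)$. Variation of constants in the equation for $w$ gives
\[
|w-g|\le CN\int_0^xE .
\]
The other two equations of \eqref{red} give $|\phi'|+|F'|/N\le C|w|+C\Lambda E$. Since $\int g=1$, we obtain
\[
E(x)\le C+C\Lambda(1+X)\int_0^xE,\qquad\text{and hence}\qquad E\le C_X .
\]
Inserting this in \eqref{red} and using \eqref{core}, we find on $[0,X/\Lambda]$ that
\begin{equation}\label{inner}
w=g+O(Nx),\qquad \phi=1-z+O(Nx^2)+o(1),\qquad F=\lambda\phi\,\mathbf e+\eta^2\one\int_0^x\phi+o(N).
\end{equation}

\step{Step 4. Frequencies with $r\ge c_+/C$.}
In this case $c_+/\kappa\to0$, so $\hat\ell=z$. Use \eqref{Y} with $\Lambda=r+c_+$; then $(\hat\lambda,s)\neq0$. Let $c=\lim c_+/\Lambda$. As in Step 2, locally uniformly on $\xi>0$,
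\[
\kappa z/\Lambda\to U(\xi),\qquad z\to0,\qquad g/\Lambda\to0,\qquad a/\Lambda\to-(c+2U).
\]
By \eqref{inner}, $Y$ converges to a solution of the limit system with
\[
W=\hat\lambda\phi+s\int_0^\xi\phi,\qquad\text{and}\qquad \phi=1+O(\xi^2),\quad u=O(\xi)\quad\text{as }\xi\to0 .
\]
This solution is tame at $+\infty$ by Lemma \ref{resc}(a). This contradicts Proposition \ref{cubic}(b).

\step{Step 5. Frequencies with $r/c_+\to0$.}
Write $c=c_+$. Now $\Lambda/c\to1$, $N=o(c^2)$ and $\eta^2=o(Nc)$. Let $\sigma$ be the root of $\Pi$ at $+\infty$ with positive real part. We claim that
\begin{equation}\label{size}
|\sigma|\asymp N/c .
\end{equation}
One root of $\Pi$ is $-c(1+o(1))$. The polynomial $cN^{-2}\Pi(N\varsigma/c)$ converges to $\varsigma^2-2\lambda_0\varsigma-s_0$, where $|\lambda_0|+\sqrt{s_0}=1$. This locates the other two roots, and proves \eqref{size} if $s_0>0$.

If $s_0=0$, the two rescaled roots are close to $0$ and $2\lambda/|\lambda|$. They stay apart while $\lambda$ is rotated to $|\lambda|$ within the closed right half-plane. The root with positive real part varies continuously, and for real $\lambda$ it is the second one. This proves \eqref{size}.

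Let $L=(L_\phi,L_w,L_j,L_f,L_\psi)$ be a left eigenvector of $\bA_+$ for $\sigma$. With all coefficients taken at $+\infty$,
\begin{align*}
\sigma L_\phi&=\eta^2(\rho L_j+L_f)-(\lambda\rho+\eta^2)L_\psi/\mu,\\
\sigma L_w&=L_\phi-cL_w+\lambda\rho^2L_j-\eta^2L_f,\\
\sigma L_j&=(1+k)vL_w-\lambda(\rho L_j+L_f)+vL_\psi/\mu,\\
\sigma L_f&=-L_w-L_\psi/\mu,\\
\sigma L_\psi&=-L_\phi+(1-\mu)\eta^2L_f+L_\psi/\mu .
\end{align*}
By \eqref{size}, both $(|\lambda|+\eta^2)/|\sigma|$ and $\eta^2/|\sigma|^2$ are $O(c)$. The equations other than the second therefore bound $L_\phi$, $L_\psi$, $\sigma L_j$ and $\sigma L_f$ by $C|L_w|$. So we may take $L_w=1$. Using now all five equations, we get
\begin{equation}\label{L}
L_\phi,\,L_\psi=O(c),\qquad L_j,\,L_f=O(c/N),\qquad L_\phi+\lambda L_j=c(1+o(1)).
\end{equation}
Put $x_1=X/c$ with $X$ large and fixed. By \eqref{inner}, \eqref{L} and Lemma \ref{slave},
\begin{equation}\label{lower}
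L\bY(x_1)=c(1-z(x_1))+g(x_1)+o(c),\qquad\text{so that}\qquad |L\bY(x_1)|\ge c/4 .
\end{equation}

We now bound the same quantity from above. By \eqref{G} and \eqref{tails},
\[
\kappa z+g\le Cc\,e^{-cx/C}\qquad(x\ge1/c).
\]
Put $\|\bY\|=|\phi|+|w|/c+|F|/N$. By \eqref{inner}, $\|\bY(x_1)\|\le C$ for large $n$, with $C$ independent of $X$. On $x\ge x_1$ we have $a\le-c/2$, so \eqref{red} gives
\[
|w|'\le-\tfrac c2|w|+o(c^2)\|\bY\|,\qquad (|\phi|+|F|/N)'\le C_1|w|+o(c)\|\bY\| .
\]
Adding $2C_1/c$ times the first inequality to the second, we get $\|\bY(x)\|\le Ce^{o(c)(x-x_1)}$.

Next, $|a+c|+|k-k_+|\le C\kappa z$ and $|v-v_+|\le Cz$. Only the rows of $w$, $j$ and $\psi$ in \eqref{ode} depend on $x$. By \eqref{L}, their contributions give
\[
|L(\bA-\bA_+)\bY|\le Cz\Bigl(\kappa c+N+\frac cN\bigl(|\lambda|c+\eta^2+|\lambda|N\bigr)+cN\Bigr)\|\bY\|\le Cc\,\kappa z\|\bY\| .
\]
Since $\re\sigma>0$ and $\bY$ decays,
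\[
|L\bY(x_1)|=\Bigl|\int_{x_1}^\infty e^{-\sigma(x-x_1)}L(\bA-\bA_+)\bY\,dx\Bigr|\le Cc\,e^{-X/C}.
\]
For $X$ large, this contradicts \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If profiles with $v_\pm\to v_*$ had eigenvalues, Lemma \ref{shape} and Proposition \ref{reduce} would contradict Proposition \ref{cubic}(a). So there is no eigenvalue when $\delta_0$ is small.

At the origin, the Evans function vanishes, and its first-order term in each direction is the product of a transversality coefficient and the Lopatinskii determinant; see \cite{zs} and, for physical viscosity, \cite{z,gmwz}. Both factors are nonzero by Lemma \ref{lop}. This proves the uniform Evans condition.

By \cite[Theorem 1.10]{ng}, a Lax profile that satisfies this condition and the structural hypotheses (A1)--(A3), (H0)--(H5) of that paper is nonlinearly stable for $d\ge2$, with the bounds \eqref{decay}. These hypotheses hold here:
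\begin{itemize}
\item In the variables $(\rho,\bu)$, the system is smooth, symmetrizable and genuinely coupled, with an elliptic viscous block, because $p'<0$ and $\mu,\nu>0$.
\item The normal velocity does not vanish, the end states are noncharacteristic, and the profile is transversal and unique up to translation.
\item The characteristics have constant multiplicity, and rotational invariance gives the condition (H5) on the glancing set.\qedhere
\end{itemize}
\end{proof}

\section{Transverse instability}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm2}]
\step{Step 1. An unstable model.}
For a positive function $g$ and $a=g'/g$, put $y=u/g$ and $S=W-\lambda\phi$. Then \eqref{model} reads
\begin{equation}\label{three}
\phi'=gy,\qquad y'=(\lambda\phi+S)/g,\qquad S'=s\phi .
\end{equation}
We first allow $g$ to be piecewise constant on an interval $[0,L]$. Let $s=1/\varepsilon$. As $\varepsilon\to0$, three kinds of layers have the following limiting effects, locally uniformly in $\lambda$:
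\[
\begin{array}{llll}
\mathsf A(\alpha):&\text{length }\varepsilon^2,&g=\alpha/\varepsilon^2,&\phi\mapsto\phi+\alpha y,\\
\mathsf B(\beta):&\text{length }\varepsilon^2,&g=\varepsilon^2/\beta,&y\mapsto y+\beta(\lambda\phi+S),\\
\mathsf C(\gamma):&\text{length }\gamma\varepsilon,&g=1,&S\mapsto S+\gamma\phi .
\end{array}
\]
In each case the other two components are unchanged in the limit. Start from $(\phi,y,S)=(0,1,0)$ and apply, in this order,
\[
\mathsf A(1),\ \mathsf B(TM),\ \mathsf C(4T),\ \mathsf A(M^{-1}),\qquad\text{then}\qquad \mathsf B(M^i),\ \mathsf A(M^{-i})\quad\text{for }i=2,3,4 .
\]
Let $M\to\infty$. The first four layers give $\phi=1+T\lambda$, $S=4T$ and $y=O(M)$. Each later pair replaces $\phi$ by $(1+\lambda)\phi+4T$. Hence
\[
\phi(L)\to(1+T\lambda)(1+\lambda)^3+4T(\lambda^2+3\lambda+3).
\]
After division by $T$, this tends as $T\to\infty$ to
\[
\mathcal P(\lambda)=\lambda^4+3\lambda^3+7\lambda^2+13\lambda+12 .
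\]
The first column of the Routh array of $\mathcal P$ is $1,\ 3,\ 8/3,\ -1/2,\ 12$. So $\mathcal P$ has two roots with positive real part. Fix a closed disc $\Omega\subset\{\re\lambda>0\}$ that contains one of them and has no root on its boundary. By Rouch\'e's theorem, we can fix $T$, then $M$, then $\varepsilon$, so that $\phi(L)$ has a zero in $\Omega$ and none on $\partial\Omega$. This also fixes $s$.

Extend $g$ by $e^{cx}$ for $x<0$ and by $e^{-c(x-L)}$ for $x>L$. Put $\sigma_\mp=\sigma(\pm c)$. Up to a factor, the solution of \eqref{three} that is tame at $-\infty$ has
\[
(\phi,y,S)(0)=(1/\sigma_-,\,1,\,s/\sigma_-^2).
\]
On $x>L$, the combination $u+(c+\sigma_+)\phi+S/\sigma_+$ is a multiple of $e^{\sigma_+x}$. So this solution is tame at $+\infty$ exactly when
\[
\mathcal D(\lambda):=\Bigl(\phi+\frac{y+S/\sigma_+}{c+\sigma_+}\Bigr)(L)=0 .
\]
As $c\to\infty$, we have $\re\sigma_->c$ and $\sqrt c\,\sigma_+\to\sqrt s$. Hence $\mathcal D$ converges uniformly on $\Omega$ to the function $\phi(L)$ computed above. Fix $c$ large.

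Finally, modify $g$ on $[0,L]$ so that it is smooth and positive on $\R$, changing $g$ and $1/g$ only slightly in $L^1$. This changes $\mathcal D$ only slightly. So $\mathcal D$ has a zero $\lambda_0\in\Omega$ and none on $\partial\Omega$.

\step{Step 2. The pressure law.}
Define $z(x)=\int_x^\infty g\big/\int_\R g$ and $G(z(x))=g(x)\big/\int_\R g$. Then $z'=-G(z)$ and $g'/g=-G'(z)$. The function $G$ is smooth and positive on $(0,1)$. It equals $cz$ near $0$ and $c(1-z)$ near $1$. Extend it to a function in $C_c^\infty(-1,2)$.

With $\delta_n=4^{-n}$ and $\Lambda_n=\delta_n^{\,n}$, put
\begin{equation}\label{press}
p(v)=2-v-\sum_{n\ge n_0}\Lambda_n\delta_n\,G\Bigl(\frac{v-1-4\delta_n}{\delta_n}\Bigr)\qquad\text{near }v=1 .
\end{equation}
The summands have disjoint supports and tend to zero in every $C^l$. So $p$ is smooth, and $p'<0$ if $n_0$ is large. Extend $p$ to a positive smooth function on $(0,\infty)$ with $p'<0$.

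Take $J=1$, $B=2$, $v_+^n=1+4\delta_n$ and $v_-^n=1+5\delta_n$. In normalized units, \eqref{prof} becomes $z'=-\Lambda_nG(z)$. This is a regular sequence of compressive Lax profiles. Lemma \ref{lop} gives (i). Proposition \ref{reduce} and the case $s=0$ of Lemma \ref{star} give (ii).

\step{Step 3. Persistence of the unstable mode.}
Let $\Lambda=\Lambda_n$, $\eta^2=\Lambda^3s$ and $\lambda=\Lambda^2\hat\lambda/2$, with $\hat\lambda\in\Omega$. Use the variables \eqref{Y}. After a translation, $a/\Lambda$ is exactly the coefficient $\hat a(\xi)$ constructed in Step 1. Fix $\omega>0$ such that $2\omega<\re\sigma(\pm c)$ for all $\hat\lambda\in\Omega$.

Solve the last equation of \eqref{ode} by
\[
\psi(x)=-\frac1\mu\int_x^\infty e^{-(x'-x)/\mu}\bigl(vj-f-(\lambda\rho+\eta^2)\phi\bigr)(x')\,dx' .
\]
The map $Y\mapsto\psi$ has norm $O(\Lambda^2)$ in $e^{\omega\xi}L^2$. The other four equations therefore take the form $\mathcal T_n(\hat\lambda)Y=0$, where
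\[
\mathcal T_n(\hat\lambda):e^{\omega\xi}H^1\to e^{\omega\xi}L^2
\]
is analytic in $\hat\lambda$. It converges in operator norm, uniformly on $\Omega$, to $\mathcal T(\hat\lambda)=\partial_\xi-A(\hat a)$.

The matrices $A(\pm c)-\omega$ have no imaginary eigenvalue, and each has exactly one eigenvalue with positive real part. Hence $\mathcal T(\hat\lambda)$ is Fredholm of index zero \cite{pa}. It has a kernel exactly when $\mathcal D(\hat\lambda)=0$. In particular, it is invertible on $\partial\Omega$.

Suppose that $\mathcal T_n$ were invertible on all of $\Omega$ for infinitely many $n$. By the maximum principle, $\mathcal T_n(\lambda_0)^{-1}$ would be bounded uniformly in $n$. Then $\mathcal T(\lambda_0)$ would be injective, which is false. Thus, for every large $n$, some $\mathcal T_n(\hat\lambda_n)$ with $\hat\lambda_n\in\Omega$ is not invertible. Having index zero, it has a kernel.

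This gives a nonzero solution of \eqref{ode} that is $O(e^{\omega\Lambda x})$ at both ends. It decays exponentially at $-\infty$. By \eqref{Pi}, the eigenvalues of $\bA_+$ with nonnegative real part have real part greater than $\omega\Lambda$. So the solution decays exponentially at $+\infty$ as well. Since $\re\lambda=\Lambda^2\re\hat\lambda_n/2>0$ and $\eta>0$, this proves (iii).
\end{proof}

\end{document}
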